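\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Exact minimizers for upper tails]{Exact minimizers in the variational problem for\\ upper tails in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which graphon has the least entropy relative to $p$ among those with triangle density at least $(1+\delta)p^3$? Lubetzky and Zhao found the minimum to leading order as $p\to0$ with $\delta$ fixed. Nonconstant minimizers, however, had been identified only near the boundary of the replica symmetric phase.

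We solve the problem exactly for all $p$ below an absolute constant and all $\delta$. Every minimizer has at most two blocks. The minimizer is unique except at one value $\delta_c=\frac{27}8+\frac{2345}{64}p\log(1/p)+O(p)$, where it jumps from a hub to a clique. The same picture holds for every connected regular graph. We also show, for every graph, every $p$ and every $\delta$, that all minimizers are monotone step functions. Thus a dense random graph conditioned on an upper tail event is always close to a stochastic block model that minimizes the entropy exactly. The number of blocks is bounded uniformly in $p$ and $\delta$ for each connected regular graph, but it is unbounded over the class of trees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The upper tail problem for triangles in the Erd\H{o}s--R\'enyi graph $\cG_{n,p}$ has a quantitative part and a structural part.

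\begin{question*}
How unlikely is it for $\cG_{n,p}$ to have $1+\delta$ times its expected number of triangles, and what does the graph look like when it does?
\end{question*}

Both parts lead to an optimization over \emph{graphons}, the symmetric measurable functions $W\colon[0,1]^2\to[0,1]$. We write $\EE$ for the integral over $[0,1]^2$.

\begin{definition*}[Variational problem for upper tails]
Let $H$ be a graph with $v$ vertices and $m$ edges, let $0<p<1$ and let $0<\delta<p^{-m}-1$. Define $r\in(p,1)$ by $r^m=(1+\delta)p^m$, and put
\begin{equation}\label{eq:var}
\phi_H(p,\delta):=\inf\big\{\Phi(W): t(H,W)\ge r^m\big\},\qquad \Phi(W):=\tfrac12\EE[I_p(W)],
\end{equation}
where
\[
t(H,W):=\int_{[0,1]^v}\prod_{ij\in E(H)}W(x_i,x_j)\,dx,\qquad
I_p(x):=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}.
\]
We omit the subscript $H$ when $H=K_3$.
\end{definition*}

Chatterjee and Varadhan~\cite{CV11} (see also~\cite{LZ15}) showed that the infimum is attained, and that for fixed $p$ and $\delta$,
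\begin{equation}\label{eq:CV}
\lim_{n\to\infty}n^{-2}\log\P\big(t(H,\cG_{n,p})\ge r^m\big)=-\phi_H(p,\delta).
\end{equation}
Moreover, conditioned on this event, the cut distance from $\cG_{n,p}$ to the set of minimizers tends to $0$ in probability. For $d$-regular $H$ with $d\ge2$, Lubetzky and Zhao~\cite{LZ15} proved that the constant $r$ is the unique minimizer if $(r^d,I_p(r))$ lies on the convex minorant of $x\mapsto I_p(x^{1/d})$ (the \emph{replica symmetric} phase), and is not a minimizer otherwise (the \emph{symmetry breaking} phase). They asked whether the minimizers in the second phase have two blocks.

In~\cite{LZ17} the same authors solved the triangle problem asymptotically: for fixed $\delta$ and $p\to0$,
\begin{equation}\label{eq:LZ}
\phi(p,\delta)=\big(\min\{\tfrac13\delta,\tfrac12\delta^{2/3}\}+o(1)\big)\,p^2\log(1/p).
\end{equation}
Their main theorem gives the same asymptotics for $n^{-2}\phi(n,p,\delta)$ when $n^{-1/2}\ll p\ll1$. Here $\phi(n,p,\delta)$ is the discrete analogue of~\eqref{eq:var}: the minimum of $\sum_{i<j}I_p(g_{ij})$ over symmetric $n\x n$ matrices with entries in $[0,1]$, zero diagonal, and $n^{-3}\sum_{i,j,k}g_{ij}g_{jk}g_{ik}\ge(1+\delta)p^3$. Bhattacharya, Ganguly, Lubetzky and Zhao~\cite{BGLZ} extended~\eqref{eq:LZ} to every $H$. The corresponding tail estimates for $p=o(1)$, initiated by Chatterjee and Dembo~\cite{CD16}, now hold in much wider ranges~\cite{Eld18,CoD20,Aug20,HMS22,BB23,CHMS}, and approximate structure theorems appear in~\cite{HMS22,CoD24}. These results concern the leading order, and do not identify the minimizers for any given $p$.

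The strongest exact result is due to Lim, Im, Kim, Nam and Yang~\cite{LIKNY}, who build on~\cite{KRRS18}. For $d$-regular $H$ they prove that the minimizer is unique and has two blocks near each point of the phase boundary with $r\ne(d-1)/d$, and along one curve ending at the remaining point.

Here we solve the problem for all $\delta$ once $p$ is below an absolute constant. For $0<\mu<1$ and $\alpha>\beta>\gamma$, let $W_{\mu,\alpha,\beta,\gamma}$ be the graphon equal to $\alpha$ on $[0,\mu]^2$, to $\gamma$ on $(\mu,1]^2$, and to $\beta$ elsewhere. Call it a \emph{hub} if $\beta>\frac12$ and a \emph{clique} otherwise.

\begin{theorem}\label{thm:main}
Let $H=K_3$. There is $p_0>0$ such that for each $0<p<p_0$ there are $0<\delta_-<\delta_c<\delta_+<p^{-m}-1$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For $\delta\ne\delta_c$, the minimizer of~\eqref{eq:var} is unique up to relabeling. It is a hub for $\delta\in(\delta_-,\delta_c)$, a clique for $\delta\in(\delta_c,\delta_+)$, and constant for $\delta\notin(\delta_-,\delta_+)$.
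\item For $\delta=\delta_c$ there are exactly two minimizers, a hub and a clique.
\item The parameters $\mu,\alpha,\beta,\gamma$ and the value $\phi_H(p,\delta)$ are analytic in $\delta$ on $(\delta_-,\delta_c)$ and on $(\delta_c,\delta_+)$. The derivative $\partial_\delta\phi_H$ jumps down at $\delta_c$.
\end{enumerate}
\end{theorem}

In particular, for $p<p_0$ and every $\delta$, the rate in~\eqref{eq:CV} is exactly
\begin{multline*}
\phi(p,\delta)=\min\Big\{\tfrac12\mu^2I_p(\alpha)+\mu(1-\mu)I_p(\beta)+\tfrac12(1-\mu)^2I_p(\gamma)\;:\;\mu,\alpha,\beta,\gamma\in[0,1],\\
\mu^3\alpha^3+3\mu^2(1-\mu)\alpha\beta^2+3\mu(1-\mu)^2\beta^2\gamma+(1-\mu)^3\gamma^3=(1+\delta)p^3\Big\},
\end{multline*}
and for $\delta\ne\delta_c$ the conditioned graph converges to a single block model. Expanding this formula sharpens both~\eqref{eq:LZ} and its discrete version.

\begin{corollary}\label{cor:exp}
Write $L=\log(1/p)$. As $p\to0$, uniformly for $\delta$ in compact subsets of $(0,\infty)$,
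\begin{equation}\label{eq:exp}
\frac{\phi(p,\delta)}{p^2L}=\min\bigg\{\frac\delta3-\Big(1+\frac\delta3\Big)^2pL\;,\;\frac{\delta^{2/3}}2-\frac{pL}{\delta^{2/3}}\bigg\}+O(p),
\end{equation}
and $\delta_c=\frac{27}8+\frac{2345}{64}pL+O(p)$. If $n^{-1/2}\ll p\ll1$, then $\phi(n,p,\delta)=n^2\phi(p,\delta)+O(nL)$.
\end{corollary}

The new terms in~\eqref{eq:exp} arise because it pays to raise the background density from $p$ by a factor $1+\Theta(pL)$, and to plant a correspondingly smaller hub or clique.

Theorem~\ref{thm:main} holds for every connected regular graph of degree at least $2$; see Theorem~\ref{thm:reg}. Its proof starts from a structure theorem which needs no assumption on $p$ or $\delta$. We say that a graphon has $k$ \emph{blocks} if, outside a null set, it is a step function with exactly $k$ distinct rows.

\begin{theorem}\label{thm:blocks}
Let $H$ be any graph of maximum degree at least $2$.
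\begin{enumerate}[\rm(i)]
\item For all $p$ and $\delta$, every minimizer of~\eqref{eq:var} has finitely many blocks. They can be ordered so that the matrix of block densities has entries in $(p,1)$ and is strictly decreasing along rows and columns.
\item If $H$ is connected and regular, the number of blocks is bounded by a constant depending only on $H$. It is at most $2$ for all $(p,r)$ outside a compact subset of the (open) symmetry breaking phase.
\item For every $p\in(0,1)$ and every $k$, there are a tree $H$ and a value of $\delta$ for which every minimizer has at least $k$ blocks.
\end{enumerate}
\end{theorem}

For stars, finiteness in (i) follows from the work of Kenyon, Radin, Ren and Sadun~\cite{KRRS17}. Alvarado, Ramon and Wang~\cite{ARW} treat general density constraints under additional regularity hypotheses. Our starting point, that every row of a minimizer optimizes one and the same functional, is the principle of ``worth'' of Radin and Sadun~\cite{RS}; Huang and Li~\cite{HL} use a related condition for lower tails. The new observation is that for upper tails this functional is strictly supermodular, which confines its maximizers to analytic curves.

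\begin{remark}
Part (ii) gives at most two blocks in a full neighborhood of the phase boundary, including the exceptional point of~\cite{LIKNY}, and part (iii) shows that no fixed number of blocks suffices for all graphs. We do not settle the two-block question of~\cite{LZ15} on the compact set of intermediate parameters left by (ii), even for triangles. The constant $p_0$ and the bound in (ii) come from compactness arguments and are not explicit.
\end{remark}

\subsection*{Notation and organization}
We abbreviate $I=I_p$ and $L=\log(1/p)$, and call $W_x=W(x,\cdot)$ a \emph{row} of $W$. Functions that agree almost everywhere are identified. The symbols $\vee,\wedge$ denote maximum and minimum. We write $f\lesssim g$ for $f=O(g)$, $f\asymp g$ for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$. We use the standard fact that $\phi_H$ is continuous; it is lower semicontinuous by compactness of graphon space, and upper semicontinuous by comparing $W$ with $(1-\e)W+\e$.

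Section~\ref{sec:vertex} studies the problem solved by a single row and proves Theorem~\ref{thm:blocks}(i). Section~\ref{sec:solve} proves Theorem~\ref{thm:main}, for all connected regular graphs, and Corollary~\ref{cor:exp}. Section~\ref{sec:number} proves the rest of Theorem~\ref{thm:blocks}.

\section{A one-vertex variational problem}\label{sec:vertex}

In this section $H$ is any graph of maximum degree at least $2$. The density of copies of $H$ through a new vertex, attached to $W$ according to a function $f$, is
\[
A_W(f):=\sum_{w\in V(H)}\int\prod_{ij\in E(H-w)}W(x_i,x_j)\prod_{i\sim w}f(x_i)\prod_{i\ne w}dx_i .
\]
This is a polynomial in $f$ with nonnegative kernels. For $0\le f\le1$, its gradient and Hessian kernel satisfy
\begin{equation}\label{eq:grad}
0\le\nabla A_W(f)(y)\le2m,\qquad 0\le\nabla^2A_W(f)(y,z)\le2mv,
\end{equation}
and both are at least $p^m$ if $W,f\ge p$. Set $D_W(x,y):=\nabla A_W(W_x)(y)$. This is the sum, over the oriented edges of $H$, of the density of $H$ with that edge deleted and its ends placed at $x,y$. Thus the derivative of $t(H,\cdot)$ at $W$ in a symmetric direction $U$ is $\frac12\EE[D_WU]$.

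\begin{definition*}[One-vertex variational problem]
Given a graphon $W\ge p$ and $\lambda>0$, maximize
\[
F(f):=\lambda A_W(f)-\int_0^1I(f(y))\,dy
\]
over measurable $f\colon[0,1]\to[0,1]$. Let $\mathcal M$ be the set of maximizers.
\end{definition*}

The link with~\eqref{eq:var} is the following form of the principle in~\cite{RS}.

\begin{lemma}\label{lem:rows}
If $W$ is a minimizer of~\eqref{eq:var}, then $W\ge p$ and $t(H,W)=r^m$, and for some $0<\lambda\le p^{-m}I'(r)$ almost every row of $W$ lies in $\mathcal M$.
\end{lemma}

\begin{proof}
The first two claims follow by comparing $W$ with $W\vee p$ and with $(1-\e)W+\e p$. Hence $Z=\{W\le r\}$ has positive measure. Put $\lambda=\int_ZI'(W)/\int_ZD_W$, so that $0\le\lambda\le p^{-m}I'(r)$.

Fix $f\colon[0,1]\to[0,1]$ and a set $X\subset[0,1]$ of positive measure. Adjoin a point $*$ to $[0,1]$, and for small $\e\ge0$ use the probability measure with an atom of mass $\e$ at $*$ and density $1-\e\one_X/|X|$ on $[0,1]$. Extend $W+s\one_Z$ to this space by giving $*$ the row $f$, with value $p$ at $(*,*)$. For small $|s|$ this kernel is equivalent to a graphon. Its $H$-density $t$ and its entropy $\Phi$ are polynomial in $\e$ and smooth in $s$. At $(0,0)$ we have $\partial_st>0$ and $\partial_s\Phi=\lambda\partial_st$, while
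\[
\partial_\e t=A_W(f)-\frac1{|X|}\int_XA_W(W_x)\,dx,\qquad
\partial_\e\Phi=\int I(f)-\frac1{|X|}\int_X\int I(W_x)\,dx .
\]
The implicit function theorem gives $s(\e)$ that keeps $t=r^m$. By minimality,
\[
0\le\partial_\e\Phi-\lambda\partial_\e t=\frac1{|X|}\int_XF(W_x)\,dx-F(f).
\]
As $f$ and $X$ are arbitrary, $F(W_x)=\sup F$ for almost every $x$. Finally, $\lambda=0$ would force $W\equiv p$, which is not feasible.
\end{proof}

\begin{proposition}\label{prop:finite}
For every graphon $W\ge p$ and every $\lambda>0$, the set $\mathcal M$ is finite. Its elements take values in $(p,1)$, and of any two distinct elements, one is strictly larger almost everywhere.
\end{proposition}

Given the proposition, Theorem~\ref{thm:blocks}(i) is immediate. Partition $[0,1]$ into sets $X_1,\dots,X_k$ on which the rows of the minimizer are $f_1>\dots>f_k$. On $X_i\x X_j$ we have $f_i(y)=W(x,y)=f_j(x)$, so $W$ is constant there. From now on we arrange the blocks as consecutive intervals, so that \emph{minimizers are nonincreasing in each variable}.

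The proposition rests on two lemmas, in which $A=A_W$.

\begin{lemma}\label{lem:chain}
Every $f\in\mathcal M$ satisfies
\begin{equation}\label{eq:EL}
I'(f)=\lambda\nabla A(f).
\end{equation}
Any two distinct elements of $\mathcal M$ can be named $f,g$ so that $f>g$ almost everywhere, and then $\norm{f-g}_\infty\le\lambda mv\int(f-g)$.
\end{lemma}

\begin{proof}
Define $\tilde f$ by $I'(\tilde f)=\lambda\nabla A(f)$. By convexity of $I$,
\[
F\big(f+\e(\tilde f-f)\big)-F(f)\ge\e\int\big[I'(\tilde f)(\tilde f-f)-I(\tilde f)+I(f)\big]-O(\e^2).
\]
The integrand is positive wherever $f\ne\tilde f$. This proves~\eqref{eq:EL}, and by~\eqref{eq:grad} it follows that $p<f<1$.

For positive numbers $a_i,b_i$ we have $\prod(a_i\vee b_i)+\prod(a_i\wedge b_i)\ge\prod a_i+\prod b_i$, since the two pairs of terms have the same product and the first pair has the larger maximum. The inequality is strict if $a_1>b_1$ and $a_2<b_2$. Suppose that $f,g\in\mathcal M$ and that $\{f>g\}$ and $\{f<g\}$ both have positive measure. As $W\ge p$ and some vertex of $H$ has two neighbors, we get $A(f\vee g)+A(f\wedge g)>A(f)+A(g)$. The total entropy of the pair is unchanged, so $F(f\vee g)+F(f\wedge g)>2\max F$, which is absurd.

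So we may assume $f\ge g$. Then $I'(f)-I'(g)=\lambda(\nabla A(f)-\nabla A(g))$ lies between $\lambda p^m\int(f-g)$ and $2\lambda mv\int(f-g)$. Since $I''\ge4$, both remaining claims follow.
\end{proof}

In particular, a minimizer of~\eqref{eq:var} satisfies $I'(W)=\lambda D_W$.

\begin{lemma}\label{lem:curve}
There are $\eta,s_0,C>0$ such that the following holds for each $f_0\in\mathcal M$. For complex $|s|<s_0$, the system
\begin{equation}\label{eq:curve}
I'(f)-\lambda\nabla A(f)\text{ is constant},\qquad\int f=\int f_0+s
\end{equation}
has a unique solution $f_s$ with $\norm{f_s-f_0}_\infty\le\eta$. The function $h(s):=F(f_0)-F(f_s)$ is holomorphic and bounded by $C$. For real $s$ we have $h(s)\ge0$, with equality if and only if some element of $\mathcal M$ has integral $\int f_0+s$. The constants do not depend on $W$, and are uniform for $(p,\lambda)$ in compact subsets of $(0,1)\x(0,\infty)$.
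\end{lemma}

\begin{proof}
By~\eqref{eq:grad} and~\eqref{eq:EL}, $f_0$ is uniformly bounded away from $0$ and $1$. So the map $(f,c)\mapsto(I'(f)-\lambda\nabla A(f)-c,\int f)$ is holomorphic and bounded on a ball of uniform radius about $(f_0,0)$ in $L^\infty\x\mathbb C$. Its derivative there is $(\xi,c)\mapsto(T\xi-c,\int\xi)$, where $T=I''(f_0)-\lambda B$ and $B$ is the integral operator with kernel $\nabla^2A(f_0)$.

Since $f_0$ is a maximizer, $T$ is positive semidefinite on $L^2$. If $\xi=\xi_+-\xi_-$ is real with $\int\xi=0$, then
\[
\langle\xi,T\xi\rangle=\langle|\xi|,T|\xi|\rangle+4\lambda\langle\xi_+,B\xi_-\rangle\ge\lambda p^m\norm\xi_1^2 .
\]
Also $\langle\xi,T\xi\rangle\ge4\norm\xi_2^2-2\lambda mv\norm\xi_1^2$. Together these show that $T$ is uniformly coercive on functions of mean zero. Hence for $g\in L^\infty$ and $s\in\mathbb C$, the equations $T\xi-c=g$, $\int\xi=s$ have a unique solution, and $\norm\xi_2+|c|\lesssim\norm g_\infty+|s|$. The identity $\xi=(g+c+\lambda B\xi)/I''(f_0)$ gives the same bound on $\norm\xi_\infty$.

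The derivative thus has a uniformly bounded inverse, and the holomorphic inverse function theorem provides $f_s$ and $h$. For real $s$ the function $f_s$ is real by uniqueness, and takes values in $(0,1)$ if $\eta$ is small. So $h(s)\ge0$, with equality exactly when $f_s\in\mathcal M$. Conversely, take $s_0\le\eta/(\lambda mv)$. By Lemma~\ref{lem:chain}, a maximizer with integral $\int f_0+s$ solves~\eqref{eq:curve} and is within $\eta$ of $f_0$, so it equals $f_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Only finiteness remains. By Lemma~\ref{lem:chain}, the map $f\mapsto\int f$ is injective on $\mathcal M$, and convergence of the integrals implies convergence in $L^\infty$. So its image $M\subset[0,1]$ is compact. At an accumulation point of $M$, the function $h$ of Lemma~\ref{lem:curve} vanishes identically, so $M$ contains a neighborhood of that point. The accumulation points of $M$ therefore form an open, closed and bounded subset of $\mathbb R$. This set must be empty, and so $M$ is finite.
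\end{proof}

\section{Solving the variational problem}\label{sec:solve}

Throughout this section $H$ is connected and $d$-regular with $d\ge2$, so that $m=dv/2$.

\begin{theorem}\label{thm:reg}
The conclusions of Theorem~\ref{thm:main} hold for $H$, with $p_0=p_0(H)>0$.
\end{theorem}

The elementary facts about $I$ that we need are collected in Lemma~\ref{lem:I}, at the end of the section. Write $\norm\cdot$ for the $L^d$ norm. Finner's inequality~\cite{Fin92} states that if each variable appears in at most $d$ factors of a product, then the integral of the product is at most the product of the $L^d$ norms of the factors. In particular,
\begin{equation}\label{eq:finner}
\begin{gathered}
t(H,W)\le\norm W^m,\qquad A_W(f)\le v\norm f^d\norm W^{m-d},\\
D_W(x,y)\le2m\norm{W_x}^{d-1}\norm{W_y}^{d-1}\norm W^{m-2d+1}.
\end{gathered}
\end{equation}
Replacing one factor at a time, we also get the following. Suppose that we have upper bounds on the norms of the arguments $W,f,W_x,W_y$, and change each argument by $o(1)$ times its bound. Then each left side of~\eqref{eq:finner} changes by $o(1)$ times the resulting bound on the right side.

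Let $P(\theta)=\sum_K\theta^{|K|}$, summed over the independent sets $K$ of $H$. Such sets have size at most $v/2$, and at most two have size exactly $v/2$. So $(P(\theta)-1)/(2\theta)^{v/2}$ decreases strictly from $\infty$ to a limit below $1$. As in~\cite{BGLZ}, there is thus a unique $\theta_*>0$ with
\[
P(\theta_*)-1=(2\theta_*)^{v/2}=:\delta_* .
\]
Since $P(\frac12)\ge1+v/2>2$, we have $\delta_*>1$.

\subsection{Two blocks}\label{sec:two}
We argue along sequences with $p\to0$, in which $\delta$ varies arbitrarily and $W$ is a minimizer with multiplier $\lambda$. The first step is a rough description of $W$.

\begin{lemma}\label{lem:stab}
We have $\norm W\lesssim r$. Along a subsequence, $\norm{W-W^\circ}=o(r)$, where one of the following holds.
\begin{enumerate}
\item[\rm(H)] $\delta\to P(\theta)-1$ for some $\theta\in[0,\theta_*]$, and $W^\circ=\one_{S\x S^c}+\one_{S^c\x S}+p\one_{S^c\x S^c}$ with $|S|=\theta p^d$. Here $r\asymp p$ and $\phi_H\lesssim p^dL$.
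\item[\rm(C)] $\liminf\delta\ge\delta_*$, and $W^\circ=\one_{S\x S}+p\one_{S^c\x S^c}$ with $|S|=a:=\delta^{1/v}p^{d/2}$. Here $a\asymp r^{d/2}$ and $\phi_H\sim\frac12a^2L$.
\end{enumerate}
\end{lemma}

We postpone its proof to \S\ref{sec:stab}, and first turn it into an exact statement.

\begin{proposition}\label{prop:two}
Along a subsequence as in Lemma~\ref{lem:stab}, suppose that $W$ is nonconstant. Then eventually $W=W_{\mu,\alpha,\beta,\gamma}$, where $I'(\gamma)\lesssim L(p^2/r)^{d-1}$ and, in the respective cases,
\begin{align*}
&\mathrm{(H)}&\mu&=(\theta+o(1))p^d,&\lambda&\sim\frac{Lp^{d-m}}{P'(\theta)},&I'(\alpha)&\lesssim Lp^{1-d},&I'(\beta)&\sim dL;\\
&\mathrm{(C)}&\mu&\sim a,&\lambda&\sim\frac L{va^{v-2}},&I'(\alpha)&\sim dL,&I'(\beta)&\lesssim L(p/\sqrt r)^{d-1}.
\end{align*}
\end{proposition}

\begin{proof}
Call a value $x>p$ \emph{small} if $I'(x)\le1/(2d)$, and \emph{large} if $I'(x)\ge\frac32L$. We first prove a rigidity property:
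\begin{equation}\label{eq:rigid}
\text{two rows are equal if at every point they are both small or both large.}
\end{equation}
Let $f\ge g$ be such rows, and let $M=\max\log(f/g)$. The gradient $\nabla A_W$ is monotone and homogeneous of degree $d-1$, so~\eqref{eq:EL} gives $\log I'(f)-\log I'(g)\le(d-1)M$. By Lemma~\ref{lem:I}(ii), the derivative of $\log x$ with respect to $\log I'(x)$ is at most $1/(2d)$ on each of the two ranges. Hence $M\le M/2$, and $M=0$.

It therefore suffices to sort the rows into two classes and to locate the small and large entries. For $p\le f\le1$ put
\[
J=\frac1L\int I(f)\le1,\qquad u=(f-p)\one_{\{f-p\ge L^{-2}\}},\qquad\bar f=\int f,\qquad s=\frac1{|S|}\int_Sf,
\]
with $s=1$ if $|S|=0$. Lemma~\ref{lem:I}(i) gives
\begin{equation}\label{eq:row}
\int u\le(1+o(1))J,\qquad\norm{f-p-u}_2^2\le4J/L,\qquad\norm f^d\lesssim J+p^d .
\end{equation}
Thus $\bar f\le p+(1+o(1))J+2\sqrt{J/L}$, and so
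\begin{equation}\label{eq:mean}
\bar f\le J+o(1),\qquad\text{and}\qquad\bar f^{\,d}\le O(p^d)+o(J)\quad\text{if }J\to0 .
\end{equation}
By Lemma~\ref{lem:rows}, and since $\max F\ge F(p)>0$,
\begin{equation}\label{eq:maxF}
\max F=\int F(W_x)\,dx=\lambda vr^m-2\phi_H,\qquad\text{and}\qquad J\le\lambda A_W(f)/L\ \text{ for each row }f.
\end{equation}
Below we take an arbitrary row of each $W$ in the sequence and pass to further subsequences freely. The resulting estimates therefore hold uniformly over the rows.

\smallskip
\emph{Case} (H). Put $\kappa=\lambda p^{m-d}P'(\theta)/L$. Replace $W$ by $W^\circ$, and sum over the set $K$ of vertices that are mapped to $S$. This gives
\begin{equation}\label{eq:AH}
\frac{\lambda A_W(f)}L=\frac\kappa{P'(\theta)}\bigg(\sum_K\sum_{w\notin K}\theta^{|K|}(ps)^j\bar f^{\,d-j}+o(J+p^d)\bigg),\qquad j=|K\cap N(w)|,
\end{equation}
where $K$ runs over the independent sets and $N(\cdot)$ is the neighborhood in $H$. The terms with $j=0$ add up to $P'(\theta)\bar f^{\,d}$. So the inequality $F(1)\le\lambda vr^m$ yields $\kappa\le1+o(1)$. Each row then satisfies
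\[
J\le\kappa\bar f^{\,d}+O(p\bar f^{\,d-1})+o(J+p^d).
\]
If $J$ stays away from $0$, then~\eqref{eq:mean} gives $J\le\kappa J^d+o(1)$, which forces $J,\kappa,\bar f\to1$. If $J\to0$, then~\eqref{eq:mean} and $p\le\bar f$ give $J\lesssim p^d$. So each row is either \emph{high}, with $\norm{f-1}=o(1)$, or \emph{low}, with $J\lesssim p^d$, $\norm f\lesssim p$ and $\bar f\sim p$.

If $W_x$ and $W_y$ are low, then $I'(W(x,y))=\lambda D_W(x,y)\lesssim Lp^{d-1}$ by~\eqref{eq:finner}, so this entry is small. As $W$ is nonconstant, \eqref{eq:rigid} shows that high rows exist, and hence $\kappa\to1$. Low rows exist because $\phi_H/L\to0$.

Next we show that each low row $f$ is close to $f^\circ=p\vee\one_S$. Let $Q(s)=\sum_K\sum_{w\notin K}\theta^{|K|}s^j$. By~\eqref{eq:AH}, the inequality $F(f)\ge F(f^\circ)$ reads
\begin{equation}\label{eq:Q}
\frac{Q(1)-Q(s)}{P'(\theta)}\le\theta-\frac J{p^d}+o(1)\le\theta(1-s)-p^{-d}\int_{S^c}u+o(1),
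\end{equation}
where the second step uses~\eqref{eq:row}. In a regular graph $|N(K)|\ge|K|$, and singletons have $|N(K)|=d$. Therefore
\[
Q(1)-Q(s)\ge(1-s)\sum_K\theta^{|K|}|N(K)|\ge(1-s)\big(\theta P'(\theta)+v(d-1)\theta\big).
\]
With~\eqref{eq:Q}, this gives $\theta(1-s)\to0$ and $\int_{S^c}u=o(p^d)$. Hence $\norm{f-f^\circ}=o(p)$.

Now let $W_x$ be high and $W_y$ low. In $D_W(x,y)$, replace $W,W_x,W_y$ by $W^\circ,1,f^\circ$, with error $o(p^{m-d})$. For an oriented edge whose end at $x$ is $w$, an independent set $K$ mapped to $S$ contributes $(1+o(1))\theta^{|K|}p^{m-d+|K\cap N(w)|}$. Thus $D_W(x,y)\sim dP'(\theta)p^{m-d}$, and $I'(W(x,y))\sim dL$. This entry is large. By monotonicity, so are the entries between high rows, and these satisfy $I'(W)\lesssim Lp^{1-d}$ by~\eqref{eq:finner}. By~\eqref{eq:rigid}, there are exactly two rows. Comparing $\norm{W-p}^d$ with $\norm{W^\circ-p}^d$ gives the estimate on $\mu$.

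\smallskip
\emph{Case} (C). Put $\kappa=\lambda va^{v-2}/L$ and $\rho=p^{d/2}/a=\delta^{-1/v}$, so that $\limsup\rho<1$. We may assume that $a$ converges. Under $W^\circ$, each component $C$ of $H-w$ is mapped entirely to $S$ or entirely to $S^c$. Suppose that $C$ has $v_C\ge2$ vertices and sends $d\chi_C$ edges to $w$, so that $\sum_C\chi_C=1$. Then $C$ has $d(v_C-\chi_C)/2$ edges, and $v_C-\chi_C\ge\chi_C$. Hence the term of $w$ in $A_{W^\circ}(f)$ lies between
\[
a^{v-2}\cdot as^d\qquad\text{and}\qquad a^{v-2}\prod_C\Big((as^d)^{\chi_C}+(\rho\bar f^{\,d})^{\chi_C}\Big).
\]
We claim that
\begin{equation}\label{eq:alt}
\text{either $a\to0$ and $J$ stays away from $0$,}\qquad\text{or}\qquad\rho\bar f^{\,d}=o(J+a).
\end{equation}
Indeed, if $J\to0$ we use~\eqref{eq:mean} and $p^d=o(a)$, and if $a\not\to0$ then $\rho\to0$. In both alternatives the mixed terms of the product are $o(J+a)$. Therefore
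\begin{equation}\label{eq:AC}
\kappa\big(as^d-o(J+a)\big)\le\lambda A_W(f)/L\le\kappa\big(as^d+\rho\bar f^{\,d}+o(J+a)\big).
\end{equation}

We again have $\kappa\le1+o(1)$. To see this, apply~\eqref{eq:AC} to $f=p\vee\one_S$ and use~\eqref{eq:maxF}:
\[
\kappa a(1-o(1))-a\le\kappa a^2(1+\rho^v)-(1-o(1))a^2 .
\]
Since $a\rho\to0$, this suffices when $\lim a<1$. When $a\to1$, we have $F(f)/L=\kappa(\bar f^{\,d}+o(1))-\bar f+o(1)$ uniformly in $f$. If $\liminf\kappa>1$ along a subsequence, then comparison with $F(1)$ gives $\bar f\to1$ for all rows. In that case $I'(W)\sim2m\lambda\sim d\kappa L$ everywhere, so $W$ is constant by~\eqref{eq:rigid}, contrary to assumption.

For a row, the first alternative in~\eqref{eq:alt} would give $J\le\rho J^d+o(1)$, which is impossible. So $J\le\kappa as^d+o(a)$, and then~\eqref{eq:row} gives
\[
s+a^{-1}\int_{S^c}u\le\kappa s^d+o(1).
\]
Thus each row is either \emph{low}, with $s\to0$ and $\norm f^d=o(a)$, or \emph{high}, with $s\to1$, $\kappa\to1$ and $\norm{f-\one_S}^d=o(a)$.

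Between two high rows we have $D_W\sim2ma^{v-2}$, so $I'(W)\sim dL$ and the entry is large. For any $x,y$, the bounds $\lambda\lesssim Lr^{d-m}$ and $\norm{W_y}\lesssim\sqrt r$ in~\eqref{eq:finner} give
\[
I'(W(x,y))\lesssim L\big(\norm{W_x}\norm{W_y}/r\big)^{d-1}\lesssim L\big(\norm{W_x}/\sqrt r\big)^{d-1}.
\]
If $W_x$ is low, this is $o(L)$, so $W_x\le p^{1-o(1)}$. Substituting this back and using $r\ge p$ gives $I'(W_x)=o(1)$. So $W_x\sim p$, and all its entries are small. One more substitution gives the stated bounds on $I'(\beta)$ and $I'(\gamma)$. By~\eqref{eq:rigid}, each class consists of one row, and both occur since $W$ is nonconstant. Finally, $\mu\sim a$ follows by comparing $\norm{W-p}^d$ with $\norm{W^\circ-p}^d$.
\end{proof}

\subsection{Uniqueness and the transition --- proof of Theorem~\ref{thm:reg}}
By Proposition~\ref{prop:two}, for small $p$ every nonconstant minimizer has two blocks; otherwise there would be a sequence of counterexamples with $p\to0$. Case (H) gives hubs, with $\beta\to1$, and case (C) gives cliques, with $\beta\to0$.

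Regard $t=t(H,W)$, $\Phi$ and the three values $D_\alpha,D_\beta,D_\gamma$ of $D_W$ as functions of $(\mu,\alpha,\beta,\gamma)$. Let $f_1>f_2$ be the rows and $A_i=A_W(f_i)$. Then
\[
\partial_\mu t=A_1-A_2,\qquad\partial_\mu\Phi=\mu\big(I(\alpha)-I(\beta)\big)+(1-\mu)\big(I(\beta)-I(\gamma)\big).
\]
Since $F(f_1)=F(f_2)$, a two-block minimizer solves the four equations
\begin{equation}\label{eq:system}
t=r^m,\qquad I'(x)=\lambda D_x\quad(x=\alpha,\beta,\gamma),\qquad\text{where }\lambda=\partial_\mu\Phi/\partial_\mu t .
\end{equation}

\begin{lemma}\label{lem:unique}
For small $p$ and any $\delta$, at most one hub and at most one clique is a minimizer. At each of them, the Jacobian of~\eqref{eq:system} is nonsingular.
\end{lemma}

\begin{proof}
Take a sequence with $p\to0$, and two minimizers of the same type for the same $(p,\delta)$. We may assume that both satisfy (H) or both satisfy (C). Put $\ell=p^d$ or $\ell=a$, respectively, and use the coordinates $\nu=\mu/\ell$ and $\xi=(\log\alpha,\log\beta,\log\gamma)$. The estimates on $\mu,\alpha,\beta,\gamma$ in Proposition~\ref{prop:two} hold along the segment that joins the two minimizers. Call a positive function \emph{tame} if its logarithm has gradient $O(1)$ in $(\nu,\xi)$ on this segment.

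Each of $t,A_i,D_x$ is a sum, over assignments of vertices to blocks, of monomials of bounded degree in $\alpha,\beta,\gamma$ with positive coefficients. Moving one vertex from the second block to the first multiplies its monomial by a factor in $[1,p^{-d}]$. So the logarithmic derivative of such a sum in $\mu$ lies between $0$ and $v\min\{1/\mu,p^{-d}\}\lesssim1/\ell$. All these functions are therefore tame. We also have $t\lesssim r^m$, $A_1\gtrsim r^m/\ell$, and $A_2\lesssim p^dr^{m-d}=o(A_1)$ by~\eqref{eq:finner}. Hence $\partial_\mu t$ is tame, and $\partial_\nu\log t\gtrsim1$.

The derivatives of $\partial_\mu\Phi$ in $(\nu,\xi)$ are $O(\ell L+\mu I'(\alpha)+\beta I'(\beta))$. In case (H) this is $O(L)$, and $\partial_\mu\Phi\sim L$. In case (C) we have $I(\beta)\le\beta I'(\beta)\lesssim Lp^dr^{-(d-1)/2}=o(aL)$, so the derivatives are $O(aL)$, and $\partial_\mu\Phi\sim aL$. Thus $\partial_\mu\Phi$ is tame, and so is $\lambda$.

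Let $\Delta$ denote differences between the two minimizers. The first equation of~\eqref{eq:system} gives $|\Delta\nu|\lesssim|\Delta\xi|$. The other three then give $|\Delta\log I'(x)|\lesssim|\Delta\xi|$ for $x=\alpha,\beta,\gamma$. Each of these entries has $I'(x)=o(1)$ throughout the segment, or $I'(x)\ge\frac32L$ throughout. So Lemma~\ref{lem:I}(ii) yields $|\Delta\xi|\le o(1)|\Delta\xi|$, and the two minimizers eventually coincide. The same inequalities, applied to a tangent vector in place of a difference, show that the Jacobian has trivial kernel.
\end{proof}

Now fix a small $p$. By the criterion of~\cite{LZ15} and Lemma~\ref{lem:I}(iv), symmetry breaks on an open interval $(\delta_-,\delta_+)$ with $0<\delta_-$ and $\delta_+<p^{-m}-1$, and the constant is the unique minimizer elsewhere. By Lemma~\ref{lem:stab}, this interval contains $[\delta_*/2,2\delta_*]$.

Let $\mathcal H$ and $\mathcal C$ be the sets of $\delta\in(\delta_-,\delta_+)$ for which a hub, respectively a clique, is a minimizer. They cover the interval. They are relatively closed, because a limit of minimizers is a minimizer and $\beta$ stays near $1$ or near $0$. By Lemma~\ref{lem:stab}, $\sup\mathcal H\le\delta_*+o(1)$ and $\inf\mathcal C\ge\delta_*-o(1)$ as $p\to0$. So both sets are nonempty, they intersect, and every common point is $\delta_*+o(1)$.

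By Lemma~\ref{lem:unique} and the implicit function theorem, each two-block minimizer lies on a local analytic branch of solutions of~\eqref{eq:system}, parametrized by $\delta$. Minimizers of the same type at nearby values of $\delta$ converge to the given one, by compactness and uniqueness, so they lie on this branch. Along a branch, \eqref{eq:system} gives $d\Phi=\lambda\,dt=\lambda p^m\,d\delta$.

Near a point of $\mathcal H\cap\mathcal C$, the function $\phi_H$ is therefore the minimum of the entropies of two branches. By Proposition~\ref{prop:two}, the ratio of their slopes is
\[
\frac{\lambda_{\rm hub}}{\lambda_{\rm clique}}=\frac{v(2\theta_*)^{v/2-1}}{P'(\theta_*)}+o(1)>1,
\]
where we used $\theta_*P'(\theta_*)<\frac v2(P(\theta_*)-1)=\frac v2(2\theta_*)^{v/2}$. So only the hub is optimal just to the left of a common point, and only the clique just to the right. In particular, common points are isolated. The open interval between two consecutive ones would be split into two disjoint, nonempty, relatively closed sets, which is impossible. Hence there is exactly one common point $\delta_c$, and $\mathcal H=(\delta_-,\delta_c]$, $\mathcal C=[\delta_c,\delta_+)$. This proves Theorem~\ref{thm:reg}, given Lemmas~\ref{lem:stab} and~\ref{lem:I}.\qed

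\subsection{Proof of Lemma~\ref{lem:stab}}\label{sec:stab}
For fixed $\delta$, the value of the minimum is known from~\cite{LZ17,BGLZ}, and stability results appear in~\cite{HMS22,CoD24}. We give a proof that allows $\delta$ to vary. It uses the separation of hub from clique in~\cite{LZ17} and an adaptive threshold as in~\cite{BGLZ}; the monotonicity of $W$ makes it short.

Let $V=(W-p)\one_{\{W-p\ge L^{-2}\}}$, which is nonincreasing in each variable. The graphon $p\vee\one_{[0,r^{d/2}]^2}$ is feasible, so $\phi_H\le\frac12r^dL$. By Lemma~\ref{lem:I}(i),
\begin{equation}\label{eq:V}
\EE V\le(2+o(1))\phi_H/L\le(1+o(1))r^d,\qquad\norm{W-p-V}^d\lesssim r^d/L .
\end{equation}
In particular $\norm W\lesssim r$. We shall show that, along a subsequence, either (H) holds, or $\liminf\delta\ge\delta_*$ and there is a graphon $V_2\le V$ with
\begin{equation}\label{eq:V2}
\norm{W-p-V_2}=o(r),\qquad t(H,V_2)\ge(1-o(1))a^v,\qquad\phi_H\le(\tfrac12+o(1))a^2L .
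\end{equation}
If $\delta\to\infty$, then $p=o(r)$ and $a\sim r^{d/2}$, so~\eqref{eq:V2} holds with $V_2=V$.

Suppose instead that $\delta\to\delta_\infty<\infty$. Let $B=\min\{P^{-1}(1+\delta_\infty),\frac12\delta_\infty^{2/v}\}$. Planting a hub of measure $\theta p^d$ in the constant $p$ gives $H$-density at least $(P(\theta)-o(1))p^m$. Planting a clique of measure $\sqrt{zp^d}$ gives at least $(1+z^{v/2}-o(1))p^m$. Hence $\phi_H\le(B+o(1))p^dL$ and $\EE V\le(2B+o(1))p^d$. If $B=0$, then (H) holds with $\theta=0$, so assume $B>0$.

By the pigeonhole principle, there is $b=L^{-2j-2}$, with $1\le j\le\sqrt L$, such that $V$ has integral $o(p^d)$ over $\{b\le x\vee y<L^2b\}$. Since $b=p^{o(1)}$, the sets
\[
X=[0,p^d/(Lb)],\qquad Z=[0,b)\setminus X,\qquad Y=[L^2b,1]
\]
are disjoint, and $|Y|\to1$. Put $V_1=V\one_{X\x Y}$ and $V_2=V\one_{Z\x Z}$, and let $V_1^{\top}$ be the transpose of $V_1$. The remainder $V-V_1-V_1^\top-V_2$ is supported on three sets:
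\begin{itemize}
\item the set $\{b\le x\vee y<L^2b\}$, on which $V$ has integral $o(p^d)$;
\item the set $\{x\wedge y\in X,\ x\vee y<b\}$, which has measure at most $2p^d/L$;
\item the set $\{xy>Lp^d\}$, on which $V(x,y)\le\EE V/(xy)\lesssim1/L$ by monotonicity.
\end{itemize}
So the remainder has norm $o(p)$, and $W$ is within $o(p)$ of $W_1+V_2$, where $W_1=p\one_{Y\x Y}+V_1+V_1^\top$.

Pass to a subsequence on which $\EE V_1/p^d\to\theta$ and $\EE V_2/p^d\to z$, so that $\theta+z/2\le B$. The graphons $W_1$ and $V_2$ live on disjoint sets of vertices and $H$ is connected, so their $H$-densities add. In $t(H,W_1)$, the vertices mapped to $X$ form an independent set $K$. By Finner's inequality, $K$ contributes at most $p^{m-d|K|}(\EE V_1)^{|K|}$, and $t(H,V_2)\le(\EE V_2)^{v/2}$. Hence
\[
1+\delta_\infty\le P(\theta)+z^{v/2}.
\]
The right side is strictly increasing in $\theta$ and in $z$. It is strictly convex on the segment $\theta+z/2=B$, and at most $1+\delta_\infty$ at both ends of that segment. So $(\theta,z)$ is $(B,0)$ or $(0,2B)$, and all the bounds above are asymptotically tight.

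If $(\theta,z)=(B,0)$, then $P(\theta)=1+\delta_\infty\ge1+(2\theta)^{v/2}$, so $\theta\le\theta_*$. Let $g(x)=\int V_1(x,y)\,dy$. Tightness for $|K|=1$ says that $\int g^d\sim\int g\sim\theta p^d$. As $0\le g\le1$, it follows that $\norm{g-\one_S}_1=o(p^d)$ for some set $S$ of measure $\theta p^d$. Thus $\norm{V_1-\one_{S\x[0,1]}}_1=o(p^d)$, which gives (H). If $(\theta,z)=(0,2B)$, then $\delta_\infty=(2B)^{v/2}\ge P(B)-1$. So $\delta_\infty\ge\delta_*$, and~\eqref{eq:V2} holds.

It remains to deduce (C) from~\eqref{eq:V2}. By~\eqref{eq:finner} and~\eqref{eq:V}, we have $M:=\EE V_2\sim a^2$ and $\phi_H\sim\frac12a^2L$. Put $\psi(x)=M^{-1/2}\int V_2(x,y)\,dy$ and $\Psi(x,y)=\psi(x)\psi(y)$, so that $\EE\Psi=M$. The last inequality of~\eqref{eq:finner} gives
\[
t(H,V_2)=\frac1{2m}\EE[V_2D_{V_2}]\le M^{v/2-1}\,\EE[V_2\Psi^{1-1/d}],
\]
so $\EE[V_2\Psi^{1-1/d}]\ge(1-o(1))M$. For $x,y\ge0$ we have $|x-y|^d\le x^d+(d-1)y^d-dxy^{d-1}$, by Taylor's formula. Consequently
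\[
\EE|V_2-\Psi^{1/d}|^d+\EE[V_2-V_2^d]=o(M).
\]
It follows that $\norm{V_2-\Psi}_1=o(M)$, and that $\Psi\to1$ in probability under the measure $M^{-1}\Psi\,dx\,dy$. This measure is the product of two copies of $M^{-1/2}\psi\,dx$, so $\psi\to1$ in probability under the latter. Hence $\norm{\psi-\one_S}_1=o(a)$ for some set $S$ of measure $a$, and $\norm{V_2-\one_{S\x S}}_1=o(a^2)$. Finally, $\norm{p+\one_{S\x S}-W^\circ}\lesssim pa^{1/d}=o(r)$, which gives (C).\qed

\subsection{Triangles and the discrete problem --- proof of Corollary~\ref{cor:exp}}
Let $H=K_3$, and let $\delta$ lie in a compact subset of $(0,\infty)$. For small $p$ the minimizers are nonconstant. By Proposition~\ref{prop:two}, they have $\gamma=p(1+x)$ with $0\le x\lesssim pL$, and then $\frac12(1-\mu)^2I(\gamma)=\frac14px^2+o(p^3)$.

For a hub, write $\mu=\theta p^2$. The constraint reads $1+\delta=(1+x)^3+3\theta\beta^2(1+x)+O(p)$, so $\theta\beta^2=\frac\delta3-(1+\frac\delta3)x+O(p)$. By Lemma~\ref{lem:I}(iii),
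\[
\Phi\ge p^2L\Big(\frac\delta3-\Big(1+\frac\delta3\Big)x\Big)+\frac{px^2}4-O(p^3L).
\]
For a clique, write $\mu=bp$. Since $\beta\sim p$, the constraint reads $1+\delta=(1+x)^3+(b\alpha)^3+O(p)$, so $\frac12(b\alpha)^2=\frac12\delta^{2/3}-\delta^{-1/3}x+O(p)$. In the same way,
\[
\Phi\ge p^2L\Big(\frac{\delta^{2/3}}2-\delta^{-1/3}x\Big)+\frac{px^2}4-O(p^3L).
\]
The right sides are smallest at $x=2(1+\frac\delta3)pL$ and $x=2\delta^{-1/3}pL$, where they give the two expressions in~\eqref{eq:exp}. Both values are attained up to $O(p^3L)$: take these values of $x$, let $(\alpha,\beta)$ be $(1,1)$ or $(1,p)$ respectively, and choose $\mu$ to meet the constraint. This proves~\eqref{eq:exp}.

At $\delta_c$ both lower bounds apply, so the two expressions agree up to $O(p)$. At $\delta=\frac{27}8$, the function $\frac\delta3-\frac12\delta^{2/3}$ vanishes and has derivative $\frac19$, while $(1+\frac\delta3)^2-\delta^{-2/3}=\frac{2345}{576}$. This gives the expansion of $\delta_c$.

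For the discrete problem, turn a feasible matrix into a step graphon with value $p$ on the diagonal squares. This shows that $\phi(n,p,\delta)\ge n^2\phi(p,\delta)$. Conversely, take a minimizer $W_{\mu,\alpha,\beta,\gamma}$, and use its three densities on $n$ vertices with a first block of size $\lceil\mu n\rceil+C$. Since $\partial_\mu t\gtrsim p^2$, the enlargement raises the triangle density by at least a constant times $Cp^2/n$. Setting the diagonal to zero lowers it by at most $3n^{-3}\sum_{i,j}g_{ij}^2\lesssim p^2/n$, where we used $np^2\to\infty$. So the matrix is feasible for a large constant $C$, and its entropy is at most $n^2\phi(p,\delta)+O(nL)$.\qed

\subsection{Properties of the function $I_p$}

\begin{lemma}\label{lem:I}
Statements {\rm(i)--(iii)} hold for small $p$, and {\rm(iv)} holds for all $p$.
\begin{enumerate}[\rm(i)]
\item $I(p+u)\ge(1-o(1))Lu$ for $L^{-2}\le u\le1-p$, and $I(p+u)\ge L^2u^2/4$ for $0\le u\le L^{-2}$.
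\item For $x\in(p,1)$, the derivative of $\log x$ with respect to $\log I'(x)$ is $(1-x)I'(x)$. This is at most $I'(x)$, and it is at most $\frac32L\sqrt p$ when $I'(x)\ge\frac32L$.
\item If $I'(x)\ge\frac32L$, then $I(x)\ge x^2L-2pL$.
\item The derivative of $I'(x)/x^{d-1}$ has at most two zeros in $(0,1)$, counted with multiplicity. For each $p$, the values of $r$ in the symmetry breaking phase form an open interval, possibly empty. For each $p_0>0$, the part of that phase with $p\ge p_0$ has compact closure in $\{0<p<r<1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $I'(x)=\log\frac{x(1-p)}{p(1-x)}$ and $I''(x)=\frac1{x(1-x)}$. For (i), use $I(p+u)\ge u(\log(u/p)-1)$ in the first range, and $I''\ge L^2/2$ on $[p,p+L^{-2}]$ in the second. Part (ii) follows from the formula for $I''$ and the bound $1-x\le e^{L-I'(x)}$. In (iii) we have $\eta=1-x\le\sqrt p$, so
\[
I(x)-x^2L\ge x\eta L-\eta\log(e/\eta)\ge-pL+\big(\eta L-\eta\log(e/\eta)\big)\ge-pL-p .
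\]

In (iv), the derivative is $x^{-d}q(x)$, where $q(x)=\frac1{1-x}-(d-1)I'(x)$. The function $q'(x)=\frac{dx-(d-1)}{x(1-x)^2}$ has a single simple zero, which proves the first claim. Moreover, $q>0$ on $(0,p]$ and near $1$. So $x\mapsto I(x^{1/d})$ is either convex, or convex, concave and convex on three successive intervals. It is convex when $p$ is close to $1$, since then $q(\frac{d-1}d)>0$. Its slope at $r^d$ tends to $0$ as $r\to p$, and to $\infty$ as $r\to1$. Hence its tangent at $r^d$ lies below its graph when $r$ is close to $p$ or to $1$, uniformly for $p$ in compact subsets of $(0,1)$. The other claims now follow from the criterion of~\cite{LZ15}.
\end{proof}

\section{The number of blocks}\label{sec:number}

\subsection{Proof of Theorem~\ref{thm:blocks}(ii)}
For $f\in\mathcal M$, let $\operatorname{ord}(f)$ be the order of vanishing at $0$ of the function $h$ in Lemma~\ref{lem:curve}. It is finite by Proposition~\ref{prop:finite}. It controls how many rows can emerge from $f$ under a perturbation.

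\begin{lemma}\label{lem:hurwitz}
Let $W_n$ be minimizers at $(p_n,r_n)\to(p,r)$, where $0<p<r<1$, with multipliers $\lambda_n$. Along a subsequence, $W_n$ converges in $L^1$ to a minimizer $W$ at $(p,r)$, and $\lambda_n\to\lambda\in(0,\infty)$. Moreover, $W_n$ eventually has at most $\frac12\sum_{f\in\mathcal M}\operatorname{ord}(f)$ blocks, where $\mathcal M$ is defined by $W$ and $\lambda$.
\end{lemma}

\begin{proof}
Uniformly bounded functions that are monotone in each variable form a compact subset of $L^1$, and $\lambda_n$ is bounded by Lemma~\ref{lem:rows}. So we may assume that both sequences converge. The limit $W$ is a minimizer by continuity of $\phi_H$, and $\lambda>0$ since otherwise~\eqref{eq:EL} would give $W\equiv p$.

The functionals $F_n$ converge uniformly to $F$, and the rows of $W_n$ are monotone. By compactness, every row of $W_n$ is therefore within $o(1)$ of $\mathcal M$ in $L^1$. Fix $f\in\mathcal M$ and rows $f_n\to f$. Let $f_{n,s}$ and $h_n$ be given by Lemma~\ref{lem:curve} at $f_n$, with constants independent of $n$.

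Fix a real $s$ with $|s|<s_0$, and let $g$ be a subsequential weak limit of $f_{n,s}$. Tensor powers of $f_{n,s}$ then converge weakly to those of $g$, so $\nabla A_{W_n}(f_{n,s})\to\nabla A_W(g)$ in $L^1$. We may assume that the constants in~\eqref{eq:curve} converge as well. That equation then shows that $f_{n,s}\to g$ in $L^1$, and that $g$ solves the limiting system. As $\norm{g-f}_\infty\le\eta$, we get $g=f_s$. Hence $h_n(s)\to h(s)$.

By Vitali's theorem, $h_n\to h$ locally uniformly on the complex disc. By Hurwitz's theorem, $h_n$ eventually has exactly $\operatorname{ord}(f)$ zeros in a small fixed disc about $0$. Distinct rows of $W_n$ near $f$ give distinct real zeros in this disc. Each has multiplicity at least $2$, because $h_n\ge0$ on the real axis. Summing over $f$ completes the proof.
\end{proof}

Let $H$ be connected and $d$-regular, and suppose that the limit $(p,r)$ in Lemma~\ref{lem:hurwitz} is replica symmetric. Then $W\equiv r$, so $F(f)=c(\int f)^d-\int I(f)$ for some $c>0$, and all solutions of~\eqref{eq:curve} are constant functions. Thus $\sum_f\operatorname{ord}(f)$ is the number of zeros of $\max F-cx^d+I(x)$ in $(0,1)$, counted with multiplicity. The derivative of this function is $x^{d-1}(I'(x)/x^{d-1}-cd)$. By Lemma~\ref{lem:I}(iv) and two applications of Rolle's theorem, there are at most four zeros. So $W_n$ eventually has at most two blocks.

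Let $E$ be the set of $(p,r)$ at which some minimizer has three or more blocks. It lies in the symmetry breaking phase, and in $\{p\ge p_0\}$ by Theorem~\ref{thm:reg}. By Lemma~\ref{lem:I}(iv), its closure is a compact subset of $\{0<p<r<1\}$. By the previous paragraph, this closure contains no replica symmetric point. Finally, Lemma~\ref{lem:hurwitz} shows that the number of blocks cannot tend to infinity along a sequence in $E$.\qed

\subsection{Proof of Theorem~\ref{thm:blocks}(iii)}
Fix $p$. We use induction on $k$, starting from the path with two edges for $k=1$. Suppose that $H$ is a tree, that $p^m<\tau<1$, and that every minimizer for the constraint $t(H,W)\ge\tau$ has at least $k$ blocks. Let $\phi_0$ be the minimum. Form a tree $H_N$ from $N$ disjoint copies of $H$ by adding a vertex that is joined to one vertex of each copy and to $N^2$ new leaves. Put $\tau_N=\tau^N/N$, which lies in $(p^{|E(H_N)|},1)$ for large $N$. Let $W_N$ be any minimizer for the constraint $t(H_N,W)\ge\tau_N$.

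Take a minimizer for $H$ and set it to $1$ on $\{x\wedge y\le1/N\}$. Placing the new vertex in $[0,1/N]$ shows that the result has $H_N$-density at least $\tau_N$. Hence $\Phi(W_N)\le\phi_0+L/N$. On the other hand, if $\Delta_N$ is the largest degree $\int W_N(x,y)\,dy$ of a block of $W_N$, then
\[
\tau^N/N\le t(H_N,W_N)\le t(H,W_N)^N\Delta_N^{N^2}.
\]
So $t(H,W_N)\ge\tau-o(1)$ and $\Delta_N\to1$.

The graphons $W_N$ are monotone, so every subsequence has a further subsequence that converges in $L^1$. By the above, the limit is a minimizer for $H$. By Theorem~\ref{thm:blocks}(i), its degree function takes at least $k$ distinct values on sets of positive measure, and all of them are below $1$. The degree functions converge in $L^1$, so $W_N$ has blocks whose degrees approach each of these values. It has a further block whose degree $\Delta_N$ tends to $1$. Since the minimizers $W_N$ were arbitrary, every minimizer for $(H_N,\tau_N)$ has at least $k+1$ blocks once $N$ is large.\qed

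\begin{thebibliography}{99}

\bibitem{ARW} J.~Alvarado, J.~Ramon and Y.~Wang, \emph{Constrained multi-relational graphons with maximum entropy}, arXiv:2607.22383.

\bibitem{Aug20} F.~Augeri, \emph{Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H{o}s--R\'enyi graphs}, Ann. Probab. \textbf{48} (2020).

\bibitem{BB23} A.~Basak and R.~Basu, \emph{Upper tail large deviations of regular subgraph counts in Erd\H{o}s--R\'enyi graphs in the full localized regime}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem{BGLZ} B.~B. Bhattacharya, S.~Ganguly, E.~Lubetzky and Y.~Zhao, \emph{Upper tails and independence polynomials in random graphs}, Adv. Math. \textbf{319} (2017).

\bibitem{CD16} S.~Chatterjee and A.~Dembo, \emph{Nonlinear large deviations}, Adv. Math. \textbf{299} (2016).

\bibitem{CV11} S.~Chatterjee and S.~R.~S. Varadhan, \emph{The large deviation principle for the Erd\H{o}s--R\'enyi random graph}, European J. Combin. \textbf{32} (2011).

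\bibitem{CHMS} A.~Cohen Antonir, M.~Harel, F.~Mousset and W.~Samotij, \emph{Upper tails for irregular graphs beyond the mean-field regime}, arXiv:2606.14564.

\bibitem{CoD20} N.~Cook and A.~Dembo, \emph{Large deviations of subgraph counts for sparse Erd\H{o}s--R\'enyi graphs}, Adv. Math. \textbf{373} (2020).

\bibitem{CoD24} N.~Cook and A.~Dembo, \emph{Typical structure of sparse exponential random graph models}, Ann. Appl. Probab. \textbf{34} (2024).

\bibitem{Eld18} R.~Eldan, \emph{Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations}, Geom. Funct. Anal. \textbf{28} (2018).

\bibitem{Fin92} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992).

\bibitem{HMS22} M.~Harel, F.~Mousset and W.~Samotij, \emph{Upper tails via high moments and entropic stability}, Duke Math. J. \textbf{171} (2022).

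\bibitem{HL} D.~Huang and S.~Li, \emph{The lower tail of triangle counts in sparse random graphs}, arXiv:2610.32879.

\bibitem{KRRS17} R.~Kenyon, C.~Radin, K.~Ren and L.~Sadun, \emph{Multipodal structure and phase transitions in large constrained graphs}, J. Stat. Phys. \textbf{168} (2017).

\bibitem{KRRS18} R.~Kenyon, C.~Radin, K.~Ren and L.~Sadun, \emph{Bipodal structure in oversaturated random graphs}, Int. Math. Res. Not. (2018).

\bibitem{LIKNY} S.~Lim, S.~Im, T.~Kim, K.~Nam and H.~Yang, \emph{Bipodal optimizers in the upper-tail variational problem for regular subgraph densities}, arXiv:2609.15222.

\bibitem{LZ15} E.~Lubetzky and Y.~Zhao, \emph{On replica symmetry of large deviations in random graphs}, Random Structures Algorithms \textbf{47} (2015).

\bibitem{LZ17} E.~Lubetzky and Y.~Zhao, \emph{On the variational problem for upper tails in sparse random graphs}, Random Structures Algorithms \textbf{50} (2017).

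\bibitem{RS} C.~Radin and L.~Sadun, \emph{Emergence in graphs with near-extreme constraints}, arXiv:2411.14556.

\end{thebibliography}

\end{document}
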